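\documentclass[11pt,oneside]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage[colorlinks,breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Problem}
\newcommand\brho{\boldsymbol{\rho}}

\begin{document}

\title[Extending Multi-Latin Rectangles to Squares of Larger Index]{Extending Multi-Latin Rectangles\\ to Squares of Larger Index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $\lambda$-Latin rectangle has $\lambda$ symbols in each cell and at most $\lambda$ copies of a symbol in each row and column. Bahmanian characterized the $\lambda$-Latin rectangles, simple or not, that extend to a $\lambda$-Latin square with prescribed symbol frequencies. He asked what happens when the square has a larger index $\mu$, and noted that this is open even for ordinary multi-Latin squares.

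We prove that if $\mu\geq 4\lambda/3$, then every $r\times s$ $\lambda$-Latin rectangle on $n\geq\max\{r,s\}$ symbols extends to an $n\times n$ $\mu$-Latin square. The constant $4/3$ is best possible in a strong sense: for every fixed pair with $\lambda<\mu<4\lambda/3$, deciding whether an extension exists is NP-complete. When the symbol frequencies are prescribed, the problem is NP-complete for every fixed pair with $\lambda<\mu$. Both hardness results also hold for simple squares.
\end{abstract}

\maketitle

\section{Introduction}
Our parameters are positive integers with
\begin{align*}
&& \max\{r,s\}\leq n\leq k, && \lambda\leq\mu, &&
\end{align*}
and we write $\delta=\mu-\lambda$ and $[k]=\{1,\dots,k\}$. We follow the notation of \cite{B}. A {\it $\lambda$-matrix} $M$ is an array with a multiset of $\lambda$ {\it symbols} in each cell. An {\it entry} is one occurrence of a symbol, and a {\it line} is a row or a column. The numbers of copies of a symbol $\ell$ in $M$, in its row $i$, and in its column $j$ are $|M_\ell|$, $|M^i_\ell|$, and $|{}^jM_\ell|$. We call $M$ {\it simple} if no cell repeats a symbol, and {\it $\lambda$-Latin} if no line has more than $\lambda$ copies of a symbol.

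A {\it $\lambda$-Latin rectangle} is an $r\times s$ $\lambda$-Latin $\lambda$-matrix on $[n]$. It is a {\it $\lambda$-Latin square} if $r=s=n$, and $\lambda$ is its {\it index}. More generally, let
\begin{align*}
&& \brho=(\rho_1,\dots,\rho_k), && 1\leq\rho_\ell\leq\mu n, && \sum\nolimits_{\ell\in[k]}\rho_\ell=\mu n^2. &&
\end{align*}
A {\it $(\brho,\mu)$-Latin square} is an $n\times n$ $\mu$-Latin $\mu$-matrix on $[k]$ with exactly $\rho_\ell$ copies of each $\ell$. A {\it $(\brho,\lambda)$-Latin rectangle} is an $r\times s$ $\lambda$-Latin $\lambda$-matrix on $[k]$ with at most $\rho_\ell$ copies of each $\ell$. Thus $\brho$ always lists the frequencies wanted in the square. A square {\it extends} $M$ if each cell of $M$ is a submultiset of the cell of the square in the same position.

The subject begins with the theorems of Hall \cite{Hall} and Ryser \cite{Ryser} for $\lambda=\mu=1$. Rectangles with several symbols in a cell were studied by Andersen and Hilton \cite{AH} and by Cavenagh, H\"am\"al\"ainen, Lefevre, and Stones \cite{CHLS}. Prescribed frequencies were introduced by Goldwasser, Hilton, Hoffman, and \"Ozkan \cite{GHHO}; see also \cite{B22}. The main theorems of Bahmanian \cite[Theorems 1.1 and 1.3]{B} decide when a (simple) $(\brho,\lambda)$-Latin rectangle extends to a (simple) $(\brho,\lambda)$-Latin square. Bahmanian and Johnsen-Yu \cite{BJ1,BJ2} have since treated equitable rectangles, again without adding symbols to filled cells. Raising the index has been studied for decompositions of complete multigraphs under the name of enclosing \cite{FJ,ACF}. For rectangles it was proposed in \cite{B}.

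\begin{question}[{\cite[Problem 5.1]{B}}]\label{prob}
Given $\mu\geq\lambda$, which (simple) $r\times s$ $(\brho,\lambda)$-Latin rectangles extend to a (simple) $n\times n$ $(\brho,\mu)$-Latin square?
\end{question}

As remarked in \cite{B}, the case $\lambda<\mu$ was open even for $\lambda$-Latin rectangles with no simplicity requirement. Our first two theorems deal with these for all $\lambda<\mu$.

\begin{theorem}\label{main}
If $\mu\geq4\lambda/3$, then every $r\times s$ $\lambda$-Latin rectangle on $[n]$ extends to an $n\times n$ $\mu$-Latin square.
\end{theorem}

For every $\mu<4\lambda/3$ there is a counterexample with $r=s=2$ and $n=3$ (see Section \ref{necsec}). Much more is true.

\begin{theorem}\label{hard1}
Fix $\lambda$ and $\mu$ with $\lambda<\mu<4\lambda/3$. It is NP-complete to decide whether a (simple) $\lambda$-Latin rectangle on $[n]$ extends to a (simple) $n\times n$ $\mu$-Latin square.
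\end{theorem}

For Problem \ref{prob} in full generality, the hardness persists however large $\mu$ is.

\begin{theorem}\label{hard2}
Fix $\lambda\leq\mu$. Whether a (simple) $(\brho,\lambda)$-Latin rectangle extends to a (simple) $(\brho,\mu)$-Latin square can be decided in polynomial time if $\mu=\lambda$. If $\mu>\lambda$, this problem is NP-complete, even when $r=s=n$.
\end{theorem}

Here the list of symbols is part of the input, and the polynomial case is implicit in \cite{B}. Unless $\mathrm{NP}=\mathrm{coNP}$, then, there is no pair $\lambda<\mu$ for which Problem \ref{prob} has an answer like those of Hall and Ryser, in which every failure has an efficiently checkable witness. Unlike in Colbourn's theorem on completing partial Latin squares \cite{Col}, all cells of our hard instances are equally full.

To prove Theorem \ref{main}, we add $\delta$ symbols to each cell of the rectangle so that Ryser's condition holds for index $\mu$. The difficulty is that the room left for a symbol varies in both the rows and the columns. A stable matching argument lets us replace the column constraints by nested ones, and we solve the nested problem directly. The hardness proofs use a sequence of tight counting conditions to force all but a small part of the extension.

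We write $x^+=\max\{0,x\}$, and $x\approx y$ when $\lfloor y\rfloor\leq x\leq\lceil y\rceil$. For a function $g$ and a set $S$, let $g(S)=\sum_{x\in S}g(x)$. The cellwise multiset union of two arrays $M$ and $W$ is $M+W$. A family of sets is {\it laminar} if any two members are disjoint or nested.

We use four known results. The first is the following form of Ryser's theorem. Part (i) is the case $k=n$ of \cite[Theorem 1.1]{B} (see also \cite{AH}), and part (ii) is \cite[Corollary 4.2]{B}.

\begin{theorem}\label{ryser}
Let $Q$ be an $r\times s$ $\mu$-Latin rectangle on $[n]$.
\begin{enumerate}
\item[(i)] $Q$ extends to an $n\times n$ $\mu$-Latin square if and only if $|Q_\ell|\geq\mu(r+s-n)$ for $\ell\in[n]$.
\item[(ii)] If $Q$ is simple, it extends to a simple $n\times n$ $\mu$-Latin square if and only if $\mu\leq n$ and, for $i\in[r]$, $j\in[s]$, $\ell\in[n]$,
\[
0\leq|Q_\ell|-\mu(r+s-n)\leq(n-r)(n-s),\qquad |Q^i_\ell|\geq\mu+s-n,\qquad |{}^jQ_\ell|\geq\mu+r-n.
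\]
\end{enumerate}
\end{theorem}

The second is Nash-Williams' lemma \cite{NW}. Applied repeatedly, it shows that for two laminar families $\mathscr A,\mathscr B$ on a finite set $S$ and $h\in\mathbb N$, the set $S$ has a partition $S_1,\dots,S_h$ with $|S_a\cap U|\approx|U|/h$ for $a\in[h]$ and $U\in\mathscr A\cup\mathscr B$. We call such a partition {\it even} on the members of $\mathscr A\cup\mathscr B$.

The third is the bipartite $(g,f)$-factor theorem (see \cite[Chapter 21]{Sch}). Let $g\leq f$ be integer functions, with $f\geq0$, on the vertices of a bipartite graph with parts $X,Y$. Let $e(I,K)$ count the edges between $I$ and $K$. A spanning subgraph with all degrees between $g$ and $f$ exists if and only if
\begin{equation}\label{gf}
g(I)\leq e(I,K)+f(Y\setminus K),\qquad g(K)\leq e(I,K)+f(X\setminus I)\qquad\text{for }I\subseteq X,\ K\subseteq Y.
\end{equation}

The fourth is Fiala's theorem \cite{Fiala}: it is NP-complete to decide whether a coloring of some edges of a simple cubic bipartite graph with three colors extends to a proper $3$-edge-coloring.

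Section \ref{necsec} covers the necessity of $\mu\geq4\lambda/3$ and the case $\mu=\lambda$. Theorem \ref{main} is proved in Section \ref{sufsec}, and the hardness results in Section \ref{hardsec}. In Section \ref{evanssec} we sharpen the Evans-type bound of \cite{B}. Section \ref{finalsec} describes what remains open.

\section{Necessary Conditions and the Case of Equal Indices}\label{necsec}
Take the $2\times2$ Latin square on $\{1,2\}$, repeat each entry $\lambda$ times, and let $n=3$. By Theorem \ref{ryser}(i), an extension of index $\mu$ has at least $\mu$ copies of the symbol $3$ in these four cells. The cells have room for $4\delta$ new entries. Hence $\mu\leq4\delta$, that is, $\mu\geq4\lambda/3$.

Now let $\mu=\lambda$, let $M$ be a $(\brho,\lambda)$-Latin rectangle, and put $h_\ell=\rho_\ell-|M_\ell|$. Sections 2 and 3 of \cite{B} show that $M$ extends if and only if there are non-negative integers $a_{i\ell},b_{j\ell}$ ($i\in[r]$, $j\in[s]$, $\ell\in[k]$) with
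\begin{align*}
a_{i\ell}&\leq\lambda-|M^i_\ell|, & \sum\nolimits_\ell a_{i\ell}&=\lambda(n-s), & \sum\nolimits_ia_{i\ell}&\geq h_\ell-\lambda(n-r),\\
b_{j\ell}&\leq\lambda-|{}^jM_\ell|, & \sum\nolimits_\ell b_{j\ell}&=\lambda(n-r), & \sum\nolimits_jb_{j\ell}&\geq h_\ell-\lambda(n-s),
\end{align*}
and $\sum_ia_{i\ell}+\sum_jb_{j\ell}\leq h_\ell$. These integers are the edge multiplicities of the graphs $\Theta_1,\Theta_2$ of \cite{B}. In the simple case one adds $a_{i\ell}\leq n-s$, $b_{j\ell}\leq n-r$, and $\sum_ia_{i\ell}+\sum_jb_{j\ell}\geq h_\ell-(n-r)(n-s)$.

Each constraint bounds the sum of the variables over a member of one of two laminar families, one organized by lines and the other by symbols. So this is a single network flow problem with integer lower and upper bounds. This proves the first assertion of Theorem \ref{hard2}.

\section{Proof of Sufficiency}\label{sufsec}
We prove Theorem \ref{main} in three steps. Step I reduces arbitrary column constraints to nested ones. Step II solves the nested problem when $\delta=1$ and $\lambda\leq3$. Step III combines several such solutions.

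\subsection*{Step I}
The next lemma is a version with capacities of Galvin's kernel argument \cite{Galvin}. The idea that nested lists are the worst case appears in the work of Borodin, Kostochka, and Woodall \cite{BKW}.

\begin{lemma}\label{rearr}
Let $Z$ be a $\delta$-matrix with $s$ columns, and let $v_{j\ell}$ be non-negative integers. Suppose that for every symbol $\ell$ and every $J\subseteq[s]$, the last $|J|$ columns of $Z$ contain at most $\sum_{j\in J}v_{j\ell}$ copies of $\ell$. Then the entries of $Z$ can be permuted within their rows to give a $\delta$-matrix $W$ with $|{}^jW_\ell|\leq v_{j\ell}$ for all $j$ and $\ell$.
\end{lemma}

\begin{proof}
Order the entries of $Z$ linearly, so that entries in earlier columns come first. In round $j=1,\dots,s$ we place a set $S_j$ of unplaced entries in column $j$ of $W$, each in its own row. The set $S_j$ will have at most $\delta$ entries from each row and at most $v_{j\ell}$ copies of each $\ell$. Moreover, for every entry $x$ still unplaced after the round, with symbol $\ell$ say, one of the following will hold.
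\begin{enumerate}
\item[(A)] $S_j$ contains $\delta$ entries from the row of $x$ that precede $x$.
\item[(B)] $S_j$ contains $v_{j\ell}$ copies of $\ell$ that follow $x$.
\end{enumerate}

Such a set is found by deferred acceptance \cite{GS}. Each row offers its first $\delta$ entries (or all, if there are fewer) among those that are unplaced and have not been rejected in this round. Each symbol $\ell$ rejects all but the last $v_{j\ell}$ of its offered copies. Repeat until nothing is rejected, and let $S_j$ be the final set of offers. An offer that is not rejected is made again, so every rejected entry satisfies (B). Every entry that was never offered satisfies (A).

Suppose that an entry $x$, with symbol $\ell$ and in column $c+1$ of $Z$, is never placed. Fewer than $\delta(c+1)$ entries of its row precede it, so (A) holds in at most $c$ rounds. Hence (B) holds in a set $J$ of $s-c$ rounds. Counting $x$, the last $s-c$ columns of $Z$ then contain more than $\sum_{j\in J}v_{j\ell}$ copies of $\ell$, a contradiction. So every entry is placed, and each cell of $W$ receives exactly $\delta$ entries.
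\end{proof}

\subsection*{Step II}
\begin{lemma}\label{design}
Let $\lambda\in\{1,2,3\}$ and $n=s+q$ with $q\geq1$. Let $(a_{i\ell})$ be an $s\times n$ matrix with entries in $\{0,\dots,\lambda\}$ and all row sums $\lambda q$, and put $A_\ell=\sum_ia_{i\ell}$. There is an $s\times s$ $1$-matrix $Z$ on $[n]$ such that for each $\ell\in[n]$:
\begin{enumerate}
\item[(a)] $|Z^i_\ell|\leq1+a_{i\ell}$ for $i\in[s]$;
\item[(b)] $|Z_\ell|\geq s+A_\ell-(\lambda+1)q$;
\item[(c)] for $0\leq c\leq s$, the last $s-c$ columns of $Z$ contain at most $s-c+(A_\ell-\lambda c)^+$ copies of $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
The {\it type} of $\ell$ is $\tau_\ell=\lceil A_\ell/(\lambda q)\rceil$. Call $\ell$ {\it light} if $\tau_\ell\leq1$, {\it medium} if $2\leq\tau_\ell\leq\lambda$, and {\it heavy} if $\tau_\ell>\lambda$. Since $A_\ell\leq\lambda s$, heavy symbols exist only if $s>\lambda q$. By summing over columns, we see that (c) holds for $\ell$ whenever
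\begin{equation}\label{colcap}
|{}^cZ_\ell|\leq1+\min\{\lambda,(A_\ell-\lambda(c-1))^+\}\qquad\text{for }c\in[s].
\end{equation}

\smallskip\noindent{\it The initial array.}
Take $a_{i\ell}$ copies of each pair $(i,\ell)$. Partition them into $\lambda$ {\it blocks}, evenly on each symbol, on each row, and on the set of pairs of each row whose symbols have type $3$. Then partition each block into $q$ parts, evenly on rows and symbols. Each part has one pair from each row, so we may read it as a column.

Listing the columns block by block gives an $s\times\lambda q$ $1$-matrix $Z^0$ with $a_{i\ell}$ copies of $\ell$ in row $i$. Each block has $\approx A_\ell/\lambda$ copies of $\ell$, and so each column has $\tau_\ell-1$ or $\tau_\ell$ copies. We retain only the first $p=\min\{s,\lambda q\}$ columns.

\smallskip\noindent{\it Deleting entries.}
For a medium symbol $\ell$, let $c_\ell=\lceil A_\ell/\lambda\rceil$. Then
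\[
(\tau_\ell-1)q<c_\ell\leq\min\{\tau_\ell q,\,p\}.
\]
Delete copies of $\ell$ so that at most two remain in column $c_\ell$ and exactly one remains in each later column, deleting no more than this requires. Then $\ell$ satisfies \eqref{colcap} in these $p$ columns. Let $y_\ell$ be the number of copies of a symbol $\ell$ that remain. We claim that
\begin{equation}\label{kept}
y_\ell\geq p+A_\ell-(\lambda+1)q\qquad\text{for }\ell\in[n].
\end{equation}

A light symbol loses at most $\lambda q-p$ copies, all in the discarded columns. If $\ell$ is heavy, then $p=\lambda q$ and $y_\ell=A_\ell$. So \eqref{kept} holds for both kinds.

Let $\ell$ be medium, and let $P$ be the number of its copies that remain in the first $c_\ell$ columns. As $y_\ell=P+p-c_\ell$, we need $P\geq A_\ell+c_\ell-(\lambda+1)q$. If $\lambda=2$, then
\[
P\geq A_\ell-2(2q-c_\ell)\geq A_\ell+c_\ell-3q.
\]
If $\lambda=3$, then the first $2q$ columns of $Z^0$ contain at least $A_\ell-c_\ell$ copies of $\ell$. For type $2$, each of the columns $c_\ell+1,\dots,2q$ of $Z^0$ has at most two copies. For type $3$, each of the columns $2q+1,\dots,c_\ell$ retains at least two. In both cases
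\[
P\geq A_\ell-c_\ell+2(c_\ell-2q)=A_\ell+c_\ell-4q,
\]
which proves \eqref{kept}.

We can choose the deleted copies so that each row has at most $q+1$ empty cells. Nothing is deleted from the first block, so this is automatic when $\lambda\leq2$. Let $\lambda=3$. A deletion of a type $2$ symbol chooses one of two copies in a column of the second or third block. Join the rows of these two copies by an edge. Orient the resulting multigraph so that the indegree and outdegree of each vertex differ by at most one, and delete the copy at the tail of each edge.

Suppose that a row of $Z^0$ has $\beta_2$ and $\beta_3$ entries of type $3$ in the second and third blocks. Then $|\beta_2-\beta_3|\leq1$, and the degree of the row is at most $2q-\beta_2-\beta_3$. Symbols of type $3$ are deleted only from the third block. So the row loses at most
\[
\left\lceil\frac{2q-\beta_2-\beta_3}{2}\right\rceil+\beta_3=q+\left\lceil\frac{\beta_3-\beta_2}2\right\rceil\leq q+1
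\]
entries.

\smallskip\noindent{\it Refilling.}
Fill the empty cells one at a time. At least $n-(s-1)=q+1$ symbols are absent from the column of the current cell, and at most $q$ cells of its row have been refilled. So we can use a symbol that is absent from the column and has not been used to refill that row. This symbol is light, because all other symbols occur in every column. Thus each light symbol still occurs at most once in each column.

If $s\leq\lambda q$, we are done: (a) holds by construction, (b) by \eqref{kept}, and (c) by \eqref{colcap}.

\smallskip\noindent{\it The remaining columns.}
Now let $D=s-\lambda q>0$. Let $F_i$ be the set of symbols used to refill row $i$, let $\phi_\ell$ be the number of cells refilled with $\ell$, and let $x_\ell=A_\ell-y_\ell$. Then
\[
|F_i|\leq q+1,\qquad \phi_\ell\leq\lambda q,\qquad 0\leq x_\ell\leq q,\qquad \sum\nolimits_\ell x_\ell=\sum\nolimits_\ell\phi_\ell,
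\]
where $x_\ell\leq q$ comes from \eqref{kept}. Form a bipartite graph by joining each row $i$ to all symbols outside $F_i$. We seek a subgraph in which every row has degree $D$ and every symbol $\ell$ has degree between
\[
g(\ell)=D-q+x_\ell-\phi_\ell
\]
and $D$. Note that $-(\lambda+1)q\leq g(\ell)\leq D-\phi_\ell$. We check \eqref{gf}.

The first inequality says that $e(I,K)\geq Du$, where $u=|I|+|K|-n$. We may assume that $u>0$. If $|I|=s$, then $e(I,K)\geq(s-\lambda q)|K|\geq Du$. Otherwise $u\leq|I|\leq s-1$, and
\[
e(I,K)\geq|I|(|K|-q-1)=|I|(u+s-1-|I|)\geq u(s-1)\geq Du.
\]

The second inequality follows from $g(K)\leq\sum_{i\in[s]}\min\{D,|K\setminus F_i|\}$. If $|K|\leq s$, this sum is at least
\[
s\min\{D,|K|\}-\sum\nolimits_{\ell\in K}\phi_\ell\geq\sum\nolimits_{\ell\in K}(D-\phi_\ell)\geq g(K).
\]
If $|K|>s$, then $|K\setminus F_i|\geq s-q\geq D$, so the sum equals $sD$. In this case fewer than $q$ symbols lie outside $K$, and
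\[
g([n])=(s+q)(D-q)=sD-(\lambda+1)q^2.
\]
Since $g(\ell)\geq-(\lambda+1)q$, we get $g(K)\leq sD$.

So the subgraph exists. Partition its edges into $D$ parts, evenly on rows and symbols. The parts form $D$ columns with no repeated symbol, which we append to obtain $Z$. The refilled cells and the new columns together add at most one copy of a symbol to a row, so (a) holds. Also
\[
|Z_\ell|\geq A_\ell-x_\ell+\phi_\ell+g(\ell)=s+A_\ell-(\lambda+1)q,
\]
which is (b). Light and medium symbols satisfy \eqref{colcap}, and hence (c).

Finally, let $\ell$ be heavy. For $c\geq\lambda q$, (c) is clear. For $c<\lambda q$, the first $c$ columns contain at least $\lambda c$ copies of $\ell$. The other columns therefore contain at most $A_\ell-\lambda c+D\leq A_\ell-\lambda c+s-c$ copies.
\end{proof}

\subsection*{Step III}
Let $M$ be an $r\times s$ $\lambda$-Latin rectangle on $[n]$. Adding a Latin square raises the index of a square by one, so we may assume that $\delta=\lceil\lambda/3\rceil$. By transposing, assume that $r\leq s$. If $s=n$, then $|M_\ell|=\lambda r$ for all $\ell$, and $M$ already extends to a square of index $\lambda$ by Theorem \ref{ryser}(i). So let $q=n-s\geq1$.

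For $i\in[r]$, put $a_{i\ell}=\lambda-|M^i_\ell|$. For $r<i\leq s$, choose any row $(a_{i\ell})_\ell$ with $q$ entries equal to $\lambda$ and the others $0$. All row sums are $\lambda q$, and the column sums satisfy
\begin{equation}\label{Abound}
A_\ell\leq\lambda s-|M_\ell|.
\end{equation}
Partition the multiset of pairs $(i,\ell)$ into $\lambda$ parts, evenly on symbols, on rows, and on the copies of each pair. This writes $(a_{i\ell})$ as a sum of $\lambda$ $(0,1)$-matrices with row sums $q$ and column sums $\approx A_\ell/\lambda$.

Collect these matrices into $\delta$ groups of sizes $\lambda_1,\dots,\lambda_\delta\in\{1,2,3\}$, and let $A^h_\ell$ be the column sums of the sum of group $h$. For an integer $c$, the numbers $A^h_\ell-\lambda_hc$ are all non-negative if $A_\ell\geq\lambda c$, and all non-positive otherwise. Hence
\[
\sum\nolimits_{h}(A^h_\ell-\lambda_hc)^+=(A_\ell-\lambda c)^+.
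\]
Apply Lemma \ref{design} to the sum of each group, and add the resulting arrays. We obtain an $s\times s$ $\delta$-matrix $Z$ with
\[
|Z^i_\ell|\leq\delta+a_{i\ell},\qquad |Z_\ell|\geq\delta s+A_\ell-\mu q,
\]
and with at most $\delta(s-c)+(A_\ell-\lambda c)^+$ copies of $\ell$ in its last $s-c$ columns. Delete the last $s-r$ rows of $Z$. The number of copies of $\ell$ that remain is at least
\begin{equation}\label{demand}
\delta r+\sum\nolimits_{i\in[r]}a_{i\ell}-\mu q=\mu(r+s-n)-|M_\ell|.
\end{equation}

Let $v_{j\ell}=\mu-|{}^jM_\ell|$. If $J\subseteq[s]$ and $|J|=s-c$, then \eqref{Abound} gives
\[
\sum\nolimits_{j\in J}v_{j\ell}\geq\mu(s-c)-\min\{\lambda(s-c),|M_\ell|\}\geq\delta(s-c)+(A_\ell-\lambda c)^+.
\]
By Lemma \ref{rearr}, the remaining $r$ rows can be rearranged into a $\delta$-matrix $W$ such that $M+W$ is a $\mu$-Latin rectangle. By \eqref{demand}, every symbol occurs at least $\mu(r+s-n)$ times in $M+W$. Theorem \ref{ryser}(i) completes the proof of Theorem \ref{main}. \qed

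\section{Proofs of NP-Completeness}\label{hardsec}
Fix $\lambda<\mu$. All of our problems lie in NP. Let $G$ be a cubic bipartite graph in which some edges are properly colored with $1,2,3$. Its two parts have the same size $m$, and we regard them as sets of rows and columns.

For each of Theorems \ref{hard1} and \ref{hard2}, we build in polynomial time a simple rectangle $M$ with two properties:
\begin{itemize}
\item if the coloring of $G$ extends, then $M$ has a simple extension;
\item if $M$ has any extension, then the coloring of $G$ extends.
\end{itemize}
By Fiala's theorem, this settles the simple and non-simple problems together.

\subsection*{Step I}
We first encode $G$ by line sums. Staircase matrices are determined by their line sums, and their use in reductions is familiar from discrete tomography; see \cite{DGM}.

Let $G_0$ be the graph of uncolored edges. Each row shares a neighbor with at most six others. So the rows split into seven classes $C$, some possibly empty, in which no two rows share a neighbor. Let $\pi_C(j)$ be the row of $C$ adjacent to column $j$ in $G_0$, or $0$ if there is none.

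For each $C$, define three $m\times m$ matrices that vanish outside the rows of $C$. For $i\in C$, their non-zero $(i,j)$ entries are, respectively,
\[
\delta\ \text{ if }i>\pi_C(j),\qquad \delta\ \text{ if }i<\pi_C(j),\qquad \delta-1\ \text{ if }i=\pi_C(j).
\]
Call these $21$ matrices $T^4,\dots,T^{24}$. Their sum is $\delta-1$ on the edges of $G_0$ and $\delta$ elsewhere.

For $h\geq4$, let $e_{ih}$ and $f_{jh}$ be the row and column sums of $T^h$. For $h\leq3$, let $e_{ih}$ be $0$ if row $i$ meets an edge of color $h$, and $1$ otherwise; define $f_{jh}$ likewise. Then $E_h:=\sum_ie_{ih}=\sum_jf_{jh}$ and $\sum_hE_h=\delta m^2$.

\begin{lemma}\label{tomo}
The coloring of $G$ extends if and only if there are non-negative integer $m\times m$ matrices $X^1,\dots,X^{24}$ such that $X^h$ has row sums $e_{ih}$ and column sums $f_{jh}$, and $\sum_hX^h_{ij}=\delta$ for all $i,j$.
\end{lemma}

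\begin{proof}
Given an extension, take its three color classes in $G_0$ together with $T^4,\dots,T^{24}$.

Conversely, suppose that the $X^h$ exist, and let $T^h$ be the first matrix of a class $C$. Then $X^h$ vanishes outside the rows of $C$. Since $X^h$ and $T^h$ have the same line sums,
\[
\sum\nolimits_{i\in C}\sum\nolimits_{j\in[m]}\big(i-\pi_C(j)-\tfrac12\big)\big(T^h_{ij}-X^h_{ij}\big)=0.
\]
Each term is non-negative because $0\leq X^h_{ij}\leq\delta$, so $X^h=T^h$. The second matrix is handled with the weights $\pi_C(j)-i-\frac12$.

The other matrices are now supported on $G_0$. A column meets at most one edge of $G_0$ in the rows of $C$, so the third matrix of $C$ is determined by its column sums. Therefore $X^1+X^2+X^3$ is the biadjacency matrix of $G_0$. The line sums of $X^1,X^2,X^3$ show that they extend the coloring.
\end{proof}

\subsection*{Step II}
The room left for a symbol in a line of a $\lambda$-Latin array is always at least $\delta$. So we next simulate the numbers $e_{ih},f_{jh}$ using only the capacities $\delta$ and $\delta+1$. Put
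\[
t_0=m,\qquad \kappa_h=\mu(m^2+t_{h-1}),\qquad t_h=t_{h-1}+\kappa_h\quad(h\in[24]),\qquad t=t_{24}.
\]
Then $t=O(m^2)$. Let $K$ be a disjoint union of symbol sets $K_1,\dots,K_{24}$ with $|K_h|=\kappa_h$.

Mark $E_h$ symbols of $K_h$. Give each a {\it home row} and a {\it home column} in $[m]$, so that row $i$ is home to $e_{ih}$ of them and column $j$ to $f_{jh}$. For $i,j>m$ put $e_{ih}=f_{jh}=0$. For $\ell\in K_h$ and $i\in[t]$, let
\[
u_{i\ell}=\begin{cases}\delta+1&\text{if $i>t_{h-1}$ or $i$ is the home row of $\ell$},\\ \delta&\text{otherwise},\end{cases}
\]
and define $v_{j\ell}$ in the same way for columns. Let $w_\ell=\delta(t_h+t_{h-1})+1$ if $\ell$ is marked, and $w_\ell=\delta(t_h+t_{h-1})$ otherwise. Then
\begin{equation}\label{core}
\sum\nolimits_{\ell\in K}w_\ell=\delta t^2,\qquad w_\ell\leq3\delta t,\qquad |K|\leq t,\qquad \mu\leq t.
\end{equation}
A {\it core} is a $t\times t$ $\delta$-matrix $R$ on $K$ with $|R_\ell|=w_\ell$, $|R^i_\ell|\leq u_{i\ell}$, and $|{}^jR_\ell|\leq v_{j\ell}$ for all $i,j,\ell$.

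\begin{lemma}\label{corelem}
If a core exists, then the coloring of $G$ extends. If the coloring extends, then a simple core exists.
\end{lemma}

\begin{proof}
Let $R$ be a core. We show, for $h=24,23,\dots,1$, that the cells of $[t_h]^2\setminus[t_{h-1}]^2$ contain only symbols of $K_h$. By the cases already done, all entries from $K_h$ lie in $[t_h]^2$. A row $i\leq t_{h-1}$ has at most $\delta\kappa_h+e_{ih}$ of them, and each of the next $\kappa_h$ rows has at most $\delta t_h$. These bounds add up to
\[
\delta\kappa_h(t_{h-1}+t_h)+E_h=\sum\nolimits_{\ell\in K_h}w_\ell,
\]
so all are attained. The same holds for columns, and the assertion follows. It also follows that, inside $[t_{h-1}]^2$, row $i$ has exactly $e_{ih}$ entries from $K_h$ and column $j$ has exactly $f_{jh}$. These entries therefore lie in $[m]^2$. Counting them cell by cell gives the matrices $X^h$ of Lemma \ref{tomo}.

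Conversely, given the $X^h$, place $X^h_{ij}$ marked symbols of $K_h$ in cell $(i,j)\in[m]^2$, using each marked symbol once. For each $h$ we fill $[t_h]^2\setminus[t_{h-1}]^2$ with symbols of $K_h$ by Hilton's outline method \cite{Hilton}.

Adjoin to $[t_{h-1}]^2$ a row and a column, both called $\infty$. Put into cell $(i,\infty)$ enough copies of each $\ell\in K_h$ to bring its total in row $i$ to $u_{i\ell}$, and treat the cells $(\infty,j)$ similarly. Each of these cells has $\delta\kappa_h$ entries and at most $\delta+1$ copies of any symbol. Put $\delta\kappa_h$ copies of each $\ell\in K_h$ into $(\infty,\infty)$. Now $\ell$ occurs $w_\ell$ times in all. In each of the two new lines it occurs $\delta(t_{h-1}+\kappa_h)\leq(\delta+1)\kappa_h$ times.

Split column $\infty$ into $\kappa_h$ columns, evenly on symbols, on cells, and on the copies of each symbol in each cell. Then split row $\infty$ in the same way. Since $\delta+1\leq\kappa_h$, each resulting cell has $\delta$ distinct symbols. Each resulting new line has at most $\delta+1$ copies of any symbol. This gives a simple core.
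\end{proof}

\subsection*{Step III}
We now surround the core by further rows and columns. Let $\kappa=3\mu t$. Let $L$ and $L'$ be disjoint copies of $\mathbb Z_\kappa$, write $x'\in L'$ for the copy of $x\in L$, and identify $K$ with a subset of $\{1',\dots,t'\}$.

The rectangle $M$ will be $r\times r$. Its first $t$ rows and columns are {\it inner}, and they meet in the {\it inner block}. The other rows, and likewise the other columns, are {\it outer}. They form one or two {\it classes}, each labeled by $\mathbb Z_\kappa$. A {\it border cell} lies in one inner and one outer line. For each cell outside the inner block and each $o\in[\mu]$, define $\sigma_o\in L$ by
\[
\sigma_o=\begin{cases}\mu i+j+o&\text{in inner line $i$ and an outer line labeled $j$},\\ j_1+j_2+o&\text{in outer lines labeled $j_1$ and $j_2$}.\end{cases}
\]
We use three evident facts.
\begin{itemize}
\item In each cell, $\sigma_1,\dots,\sigma_\mu$ are distinct.
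\item For fixed $o$, $\sigma_o$ takes every value once on the cells where a given line crosses a given class.
\item The $\mu t$ values $\sigma_o$ in the border cells of an outer line are distinct.
\end{itemize}
Let $W$ have $\sigma_1,\dots,\sigma_\delta$ in each cell outside the inner block, and nothing in the inner block.

Both constructions will satisfy the following conditions.
\begin{enumerate}
\item[(F1)] $|M^i_\ell|=\mu-u_{i\ell}$ and $|{}^jM_\ell|=\mu-v_{j\ell}$ for $i,j\in[t]$ and $\ell\in K$. (These numbers are $\lambda-1$ or $\lambda$.)
\item[(F2)] Each inner line of $M$ has exactly $\mu\kappa-\delta(r-t)$ entries from $L$.
\item[(F3)] Every extension adds to the cells of $M$ at least $w_\ell$ copies of each $\ell\in K$, and at least $\delta(r^2-t^2)$ entries from $L$.
\end{enumerate}

Under these conditions, every extension of $M$ yields a core. Indeed, by (F2) an inner row gains at most $\delta(r-t)$ entries from $L$ in the cells of $M$, and an outer row gains at most $\delta r$. These bounds add up to $\delta(r^2-t^2)$. So by (F3) all entries added to the cells of $M$ in outer rows are from $L$, and the same holds for columns. The entries added from $K$ must then lie in the inner block. By (F3) and \eqref{core} they fill it, and by (F1) they form a core.

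In view of Lemma \ref{corelem}, it remains to construct a simple $M$ satisfying (F1)--(F3), and to show that a simple core $R$ gives a simple extension.

\begin{proof}[Proof of Theorem \ref{hard2} for $\mu>\lambda$]
Use one class, so that $r=n=t+\kappa$. Put $\sigma_{\delta+1},\dots,\sigma_\mu$ in each border cell of $M$. Remove all copies of the symbols $1,\dots,t\in L$ from the border cells, and fill the inner block with a simple $\lambda$-Latin square on these symbols (a cyclic one will do). Each symbol of $L$ occurs $\lambda$ times in each inner line, so (F2) holds.

Each removed symbol $x$ has left $\lambda$ vacant places in each inner line. If $x'\in K$, put $x'$ in as many of these places as (F1) requires. Fill all places still vacant with distinct new symbols. No symbol occurs twice in an outer line, so $M$ is simple and $\lambda$-Latin. Define
\[
\rho_\ell=\begin{cases}|M_\ell|+|W_\ell|&\text{for }\ell\in L,\\ |M_\ell|+w_\ell&\text{for }\ell\in K,\\ 1&\text{for a new symbol.}\end{cases}
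\]
Then (F3) holds and $\sum_\ell\rho_\ell=\mu n^2$. There are at least $\kappa^2\geq n$ symbols. For $\ell\in K$ we have $\rho_\ell\leq2\lambda t+3\delta t\leq\mu n$.

In $M+W$, a symbol of $L$ occurs $\mu$ times in each inner line and at most $\delta+1\leq\mu$ times in each outer line. Hence $\rho_\ell\leq\mu n$ for $\ell\in L$ as well. Finally, if $R$ is a simple core, placed in the inner block, then $M+W+R$ is a simple $(\brho,\mu)$-Latin square.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hard1}]
Now $\lambda\geq3\delta+1$, and so $\mu\geq4\delta+1$. Use two classes $O_1,O_2$, so that $r=t+2\kappa$, and let $n=2r-\kappa$. We place three kinds of symbols in $M$.

\smallskip\noindent{\it The symbols of $L$.}
Put $\sigma_{\delta+1},\dots,\sigma_\lambda$ in each border cell that lies in a line of $O_1$. Then each inner line has $(\lambda-\delta)\kappa$ entries from $L$, which is (F2). Put $\sigma_{\delta+1},\dots,\sigma_{\mu-3\delta}$ in each cell of $O_1\times O_1$. This gives $(\mu-4\delta)\kappa\geq2\mu t$ copies of each symbol there; delete $2\mu t$ of them.

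In $M+W$, each $\ell\in L$ now occurs $\mu$ times in every inner line, and
\begin{equation}\label{Lcount}
|M_\ell|+|W_\ell|=2\mu t+4\delta\kappa+(\mu-4\delta)\kappa-2\mu t=\mu\kappa.
\end{equation}
In an outer line, $\ell$ occurs at most $\mu-4\delta+1\leq\lambda$ times in $M$, and at most $\mu-2\delta+1\leq\mu$ times in $M+W$.

\smallskip\noindent{\it The symbols of $K$.}
In each border cell that lies in a line of $O_2$, put those of $\sigma_1',\dots,\sigma_\lambda'$ that belong to $K$. Then delete copies until (F1) holds. Each $\ell\in K$ now occurs at most $2\lambda t\leq\mu\kappa-w_\ell$ times.

In each cell of $O_1\times O_2$ and $O_2\times O_1$, put those of $\sigma_1',\dots,\sigma_{\lambda-1}'$ that belong to $K$. This supplies $2(\lambda-1)\kappa\geq\mu\kappa$ further copies of each $\ell\in K$. Keep just enough of them to have
\begin{equation}\label{Kcount}
|M_\ell|+w_\ell=\mu\kappa.
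\end{equation}
A symbol of $K$ occurs at most $(\lambda-1)+1$ times in an outer line. So far no cell has more than $\lambda$ entries or a repeated symbol.

\smallskip\noindent{\it The other symbols.}
Take $z=n-\kappa-|K|=r+t-|K|\geq r$ new symbols, so that there are $n$ symbols in all. By \eqref{core}, \eqref{Lcount}, and \eqref{Kcount}, the number of vacant places in $M$ is
\[
\lambda r^2-\big(\mu\kappa(n-z)-\delta r^2\big)=\mu(r-\kappa)^2+\mu\kappa z.
\]
Partition the vacant places into $z$ parts, evenly on the whole set, on rows, on cells, and on columns. Fill each part with one new symbol. Each new symbol then occurs at least $\mu\kappa$ times in all, at most $\lambda$ times in a line, and at most once in a cell.

\smallskip
Thus $M$ is a simple $\lambda$-Latin rectangle on $n$ symbols. Since $2r-n=\kappa$, condition (F3) follows from Theorem \ref{ryser}(i), \eqref{Lcount}, and \eqref{Kcount}.

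If $R$ is a simple core, then $Q=M+W+R$ is a simple $\mu$-Latin rectangle with $|Q_\ell|\geq\mu\kappa$ for all $\ell$. As $n-r\geq\mu$, we have $\mu+r-n\leq0$ and
\[
|Q_\ell|\leq\mu r=\mu\kappa+\mu(n-r)\leq\mu\kappa+(n-r)^2.
\]
By Theorem \ref{ryser}(ii), $Q$ extends to a simple $\mu$-Latin square.
\end{proof}

\section{Evans' Theorem for Simple Multi-Latin Squares}\label{evanssec}
A {\it partial} $r\times r$ $\lambda$-Latin square is a $\lambda$-Latin array on $[r]$ with at most $\lambda$ entries in each cell. Generalizing Evans' theorem \cite{Evans}, Bahmanian \cite[Corollary 1.5]{B} showed that a simple one extends to a simple $n\times n$ $\lambda$-Latin square when $n\geq2r\geq2\lambda$. In \cite[Problem 5.2]{B} he asked for examples that require order $r+\max\{r,\lambda\}$. The next consequence of Theorem \ref{ryser}(ii) shows that there are none when $\lambda>r$.

\begin{corollary}
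If $n\geq\max\{2r,\lambda\}$, then every simple partial $r\times r$ $\lambda$-Latin square extends to a simple $n\times n$ $\lambda$-Latin square. The bound is best possible whenever $r\geq2$ and $\lambda\neq2r-1$.
\end{corollary}

\begin{proof}
By the result just quoted, we may assume that $\lambda>r$. Take the top left $r\times r$ subarray of a simple $(\lambda-r)$-Latin square on $\{r+1,\dots,n\}$, and add all of $[r]$ to each cell. The resulting simple $\lambda$-Latin rectangle $Q$ contains the given partial square. Every symbol occurs at least $\lambda+r-n$ times in each line of $Q$; for a symbol greater than $r$, the count is at least $(\lambda-r)-(n-2r)$. Moreover,
\[
\lambda(2r-n)\leq0\leq|Q_\ell|\leq r^2=\lambda(2r-n)+(n-r)^2-(n-2r)(n-\lambda).
\]
So Theorem \ref{ryser}(ii) applies.

Clearly $n\geq\lambda$ is necessary. Let $r\geq2$ and $\lambda<n=2r-1$. If $\lambda\leq r$, a simple $\lambda$-Latin square on $[r]$ does not extend, because it omits the symbol $n$. If $\lambda>r$, the array with $[r]$ in every cell does not extend, because $r^2>\lambda(2r-n)+(n-r)^2$.
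\end{proof}

\section{Concluding Remarks and Open Problems}\label{finalsec}
For every pair $\lambda\leq\mu$, we now know the complexity of Problem \ref{prob}, in both its simple and non-simple forms, and of its restriction to ordinary non-simple $\lambda$-Latin rectangles. We have not settled its restriction to ordinary simple rectangles with $\mu\geq4\lambda/3$. There Theorem \ref{main} does not carry over as stated. Consider the simple $2$-Latin square
\[
\begin{array}{|c|c|c|c|}\hline
1,2&1,2&3,4&3,4\\ \hline
1,3&3,4&1,2&2,4\\ \hline
2,4&1,3&3,4&1,2\\ \hline
3,4&2,4&1,2&1,3\\ \hline
\end{array}
\]
It contains no Latin square. Choosing $1$ in cell $(1,1)$ forces $2$ and $4$ in cells $(1,2)$ and $(2,2)$, which leaves nothing for cell $(4,2)$. Choosing $2$ forces $1$ and $3$ there, which leaves nothing for cell $(3,2)$. So its cellwise complement is a simple $2$-Latin square that extends to no simple $3$-Latin square of order $4$. In this example $n$ is close to $\mu$, which suggests the following question.

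\begin{question}
Let $\mu\geq4\lambda/3$, and let $n$ be sufficiently large in terms of $\mu$. Does every simple $r\times s$ $\lambda$-Latin rectangle on $[n]$ extend to a simple $n\times n$ $\mu$-Latin square?
\end{question}

Theorem \ref{main} is sharp when $r,s,n$ are unrestricted, but a smaller ratio may suffice for a given shape.

\begin{question}
Given $r,s,n,\lambda$, find the least $\mu$ such that every $r\times s$ $\lambda$-Latin rectangle on $[n]$ extends to an $n\times n$ $\mu$-Latin square.
\end{question}

\end{document}
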